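\documentclass[preprint]{elsarticle}
\usepackage{amssymb,url,amsmath,mathtools}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{pf}{Proof}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fg{{\mathfrak g}}
\def\fp{{\mathfrak p}}
\def\fx{{\mathfrak x}}
\def\fy{{\mathfrak y}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}
\title{The Representation Angles of Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representation angle between two subgroups determines the second eigenvalue of their coset graph,
and is the main input to several criteria for property~(T). Suppose the subgroups generate a nilpotent
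group of class $c$, and neither has a proper subgroup of index less than $p$. The best general bound on
the cosine of the angle has been of order $p^{-1/2^{c-1}}$. We prove that the cosine is at most
$(c-1)/\sqrt{p}$, and that for each $c$ both the exponent and the constant are best possible. As a
consequence, the coset complexes of O'Donnell and Pratt have second eigenvalue $O(p^{-1/2})$ in type
$G_2$, the one type left open in their work.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{introduction}

Let $G$ be a group generated by two subgroups $X$ and $Y$. (All representations in this paper are
complex and unitary.) Given a representation $V$ of $G$ and a subgroup $H$, let $V^H$ be the space of
vectors fixed by $H$, and let $P_H$ be the orthogonal projection onto $V^H$. Put
\[\varepsilon(X,Y)=\sup\bigl\{\|P_XP_Y\|\,:\,V\hbox{ is a representation of $G$ with }V^G=0\bigr\}.\]
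Equivalently, $\varepsilon(X,Y)$ is the supremum of $|\langle v,w\rangle|$ over unit vectors $v\in V^X$
and $w\in V^Y$ in such representations. The angle with cosine $\varepsilon(X,Y)$ is the
{\em representation angle\/} of $X$ and $Y$; see \cite[Sec.2]{CK}.

Upper bounds on $\varepsilon(X,Y)$ have two main uses. A group generated by finitely many finite
subgroups has Kazhdan's property~(T) if their pairwise angles are close enough to $\pi/2$; this criterion
is due to Dymara and Januszkiewicz~\cite{DJ}, with refinements by Ershov and
Jaikin-Zapirain~\cite{EJ} and Kassabov~\cite{K}. And for finite $G$, the number $\varepsilon(X,Y)$ is the
normalized second eigenvalue of the coset graph of $X$ and $Y$. Such graphs are the links in the
high-dimensional expanders of Kaufman and Oppenheim~\cite{KO} and of O'Donnell and Pratt~\cite{OP}.
In most applications of either kind, $G$ is nilpotent.

Suppose then that $G$ has class $c$, and that neither $X$ nor $Y$ has a proper subgroup of index less
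than the prime $p$. How large can $\varepsilon(X,Y)$ be? For $c=2$ the answer is $1/\sqrt{p}$;
see~\cite[Sec.4]{EJ}. For larger $c$, the best general bound known to us comes from Ershov, Rall and
Zhang~\cite[Thm.4.1]{ERZ}; see also \cite[Sec.3]{CK}. It extracts one square root for each step of the
lower central series, and has order $p^{-1/2^{c-1}}$.

Square-root bounds have been found for particular groups whose representations can be handled
explicitly. These include the unipotent groups of class 2 and 3 in~\cite{CCKW,KO,OP}, and the metabelian
groups in~\cite{CLL,CK}. Moorhouse, Sun and Williford~\cite{MSW} obtained the normalized bound
$2/\sqrt{q}$ for the graphs $D(4,q)$, which for $p>3$ are coset graphs of groups of class~3; and the
preprint~\cite{BT} extends this to all the graphs $D(k,q)$. As far as we know, the exponent $\frac12$ has
not been established for arbitrary $X$ and $Y$ even when $c=3$. Here we answer the question for every
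$c$.

\begin{theorem}\label{main}
Let $G=\langle X,Y\rangle$ be nilpotent of class at most $c$, where $c\geqslant1$. Let $p$ be a prime such
that neither $X$ nor $Y$ has a proper subgroup of index less than $p$. Then
\[\varepsilon(X,Y)\leqslant\frac{c-1}{\sqrt{p}}\,.\]
\end{theorem}

\begin{theorem}\label{sharp}
Let $c\geqslant2$ and $\delta>0$. For infinitely many primes $p$ there is a $p$-group of class at most $c$,
generated by subgroups $X$ and $Y$ of order $p$, with $\varepsilon(X,Y)>(c-1-\delta)/\sqrt{p}$.
\end{theorem}

No restriction is placed on the order, rank or exponent of $X$ and $Y$ in Theorem~\ref{main}. Weil's bound
for a polynomial of degree $c$ over $\F_p$ is a special case, as we shall see in Section~\ref{exact}.
For $n$ finite $p$-groups which pairwise generate groups of class $c$, the theorem gives property~(T) once
$p>(n-1)^2(c-1)^2$, where the earlier bound needed $p$ of order $(n-1)^{2^{c-1}}$.

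O'Donnell and Pratt~\cite{OP} associate coset complexes of bounded degree to the Chevalley groups of rank
at least~2. They prove spectral expansion $O(p^{-1/2})$ for every root system except $G_2$, which they
leave open. (Different complexes involving $G_2$ are constructed in~\cite{GV}.) The bound of~\cite{ERZ}
can be applied to this case, but gives only $O(p^{-1/16})$. We obtain the same rate as for the other root
systems.

\begin{theorem}\label{G2}
For every prime $p\geqslant67$, the O'Donnell--Pratt complexes of type $G_2$ in characteristic $p$ are
$\lambda$-spectral high-dimensional expanders with $\lambda=4/(\sqrt{p}-4)$.
\end{theorem}

Theorem~\ref{main} is proved for finite groups in Sections~\ref{exp_p} and~\ref{exp_large}, and for infinite
groups in Section~\ref{infinite}. Section~\ref{exact} proves Theorem~\ref{sharp}, and
Section~\ref{applications} contains the applications.

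Our approach uses the method of \cite{EJ,ERZ} only to obtain some power saving. An integrality argument,
based on Deligne's theory of weights, raises this saving to a square root over large extension fields.
We then return to the ground field through the rationality of $L$-functions, as in the last step of the
Stepanov--Bombieri proof of Weil's theorem. The constant $c-1$ enters at this point, as the growth rate
of certain Betti numbers.

\section{The Coset Graphs and their Lie Rings}\label{results}

Suppose $G=\langle X,Y\rangle$ is finite. The {\em coset graph\/} $\Gamma(X,Y)$ has vertex set
$G/X\sqcup G/Y$, with an edge joining $gX$ to $gY$ for each $g\in G$. It is connected and bipartite. All its
edges have multiplicity $|X\cap Y|$, so suppressing multiplicities does not change the random walk.

\begin{lemma}\label{graph}
Apart from the simple eigenvalues $\pm1$, every eigenvalue of the random walk on $\Gamma(X,Y)$ has absolute
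value at most $\varepsilon(X,Y)$.
\end{lemma}

\begin{pf}
Identify functions on $G/X$ and $G/Y$ with the $X$-fixed and $Y$-fixed vectors of the right regular
representation. One step of the walk is then $P_Y$ or $P_X$. So the nonzero eigenvalues are the nonzero
singular values of $P_XP_Y$ and their negatives. The constants account for $\pm1$, and their orthogonal
complement has no $G$-fixed vector.\qed
\end{pf}

We use the Lazard correspondence in the following form; see \cite[Ch.9,10]{Kh}. A finite $p$-group $G$ of
class at most $c<p$ can be identified with a Lie ring $\fg$ of class at most $c$, and conversely. The group
law is given by the Baker--Campbell--Hausdorff formula. Subgroups correspond to subrings, normal
subgroups correspond to ideals, and the two lower central series agree. Conjugation by $x$ is the map
$e^{\ad x}$. In particular, subrings $\fx$ and $\fy$ generate $\fg$ as a Lie ring iff the corresponding
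subgroups generate $G$.

The main case of Theorem~\ref{main} is that of exponent $p$, where $\fg$ is a Lie algebra over $\F_p$. Here
we prove a little more.

\begin{theorem}\label{algebra}
Let $F=\F_q$ have characteristic $p>c\geqslant2$. Let $\fg$ be a finite-dimensional Lie algebra over $F$,
nilpotent of class at most $c$ and generated by subalgebras $\fx$ and $\fy$. Then the corresponding
subgroups satisfy $\varepsilon(X,Y)\leqslant(c-1)/\sqrt{q}$.
\end{theorem}

Our strategy is to multiply many independent random elements, taken alternately from $X$ and $Y$. The
distance of the product from the uniform distribution can be computed with the irreducible representations
of $G$, which gives powers of the singular values of $P_XP_Y$. It can also be computed with the additive
characters of $\fg$, which gives exponential sums. However long the product, the polynomials in these sums
have degree at most $c$.

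\section{Background on Exponential Sums}\label{background}

Let $F=\F_q$ have characteristic $p$, write $F_e=\F_{q^e}$, and let $\tr:F_e\to F$ be the trace. Fix a
nontrivial additive character $\psi$ of $F$. For $f\in F[x_1,\ldots,x_N]$ we put
\[B_e(f)=q^{-eN}\sum_{a\in F_e^N}\psi(\tr f(a)).\]
The {\em exponent\/} of a sequence of complex numbers $(a_e)_{e\geqslant1}$ is
\[\ex(a_e)=\limsup_{e\to\infty}\,{\textstyle\frac1e}\log_q|a_e|.\]

Fix a prime $\ell\neq p$ and identify $\overline{\Q}_\ell$ with $\C$. Cohomology is taken over $\overline{F}$
unless stated otherwise, and $\cL(f)$ is the Artin--Schreier sheaf attached to $\psi$ and $f$. Besides the
trace formula and Poincar\'e duality, we need the following results.

\begin{itemize}
\item[(D1)] \cite[8.4, 8.5]{D1} If $f$ has degree $c$ prime to $p$ and its leading form is nonsingular, then
$\dim H^N_c(\A^N,\cL(f))=(c-1)^N$.
\item[(D2)] \cite[3.3.1, 3.4.1]{D2} If $\cF$ is mixed of weights at most $\omega$, then $R^i\phi_!\cF$ is
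mixed of weights at most $\omega+i$. The irreducible constituents of a mixed lisse sheaf are pure. (All
weights are integers.)
\item[(D3)] \cite[4.1.2]{BBD} If $\phi$ is an affine morphism and $K$ is perverse, then $R\phi_!K$ lies in
${}^pD^{\geqslant0}$. In particular, $H^j_c(\A^N,\cL(f))=0$ for $j<N$.
\item[(D4)] (Deligne's weak Lefschetz theorem \cite[Cor.A.5]{Ka}) If $\cF$ is lisse on $\A^N$ and $H$ is a
general affine hyperplane, then $H^i(\A^N,\cF)\to H^i(H,\cF)$ is injective for $i<N$.
\end{itemize}

Bounds like the following one, and the use of perverse sheaves to prove them, are known;
see~\cite{WZ}. We give the proof because we need the exact bound in each degree.

\begin{lemma}\label{betti}
Let $2\leqslant c<p$, and let $f\in\overline{F}[x_1,\ldots,x_N]$ have degree at most $c$. Then
\[\dim H_c^{2N-i}(\A^N,\cL(f))\leqslant(c-1)^i\quad\hbox{for $0\leqslant i\leqslant N$.}\]
\end{lemma}

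\begin{pf}
First let $i=N$; we may assume $N\geqslant1$. Consider the family $f_s=f+s(x_1^c+\cdots+x_N^c)$ and the
projection $\phi:\A^N\times\A^1\to\A^1$ to the $s$-line. By (D3), the complex $K=R\phi_!\cL(f_s)[N+1]$ lies in
${}^pD^{\geqslant0}$. On a curve, this implies that the sheaf
\[\mathcal H^{-1}(K)=R^N\phi_!\cL(f_s)\]
has no nonzero section supported at a point. So its stalk at $s=0$ embeds in its generic stalk. For all but
finitely many $s$ the leading form of $f_s$ is nonsingular of degree $c$, and so by (D1) the generic stalk has
dimension $(c-1)^N$. This settles the case $i=N$.

In general, $H_c^{2N-i}(\A^N,\cL(f))$ is dual to $H^i(\A^N,\cL(-f))$. By repeated use of (D4), the latter space
embeds in $H^i(L,\cL(-f))$ for some affine subspace $L$ of dimension $i$. This is dual to $H^i_c(L,\cL(f))$,
and the first case applies to $f|_L$.\qed
\end{pf}

\begin{lemma}\label{descent}
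Let $2\leqslant c<p$, and suppose $\theta=(c-1)/\sqrt{q}$ is at most~$1$. Let $f\in F[x_1,\ldots,x_N]$ have degree
at most $c$. If $\ex(B_e(f))\leqslant-r/2$, then
\[|B_1(f)|\leqslant(N+1)\,\theta^r.\]
\end{lemma}

\begin{pf}
By the trace formula and (D3),
\[B_e(f)=\sum_{i=0}^N(-1)^i\sum_j\beta_{ij}^e\quad\hbox{for all $e\geqslant1$,}\]
where the numbers $q^N\beta_{ij}$ are the eigenvalues of Frobenius on $H^{2N-i}_c(\A^N,\cL(f))$. For each $i$
there are at most $(c-1)^i$ of these by Lemma~\ref{betti}, and $|\beta_{ij}|\leqslant q^{-i/2}$ by (D2).

Cancel pairs of equal numbers $\beta_{ij}$ which occur with opposite signs, until no such pair is left. For
each remaining $\beta_{ij}$, the rational function $\sum_eB_e(f)T^e$ has a pole at $\beta_{ij}^{-1}$. By
hypothesis this series converges for $|T|<q^{r/2}$, so $|\beta_{ij}|\leqslant q^{-r/2}$. Hence
\[|B_1(f)|\leqslant\sum_{i=0}^N(c-1)^iq^{-\max(i,r)/2}.\]
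A term with $i\leqslant r$ is at most $(c-1)^rq^{-r/2}=\theta^r$. A term with $i\geqslant r$ equals
$\theta^i\leqslant\theta^r$.\qed
\end{pf}

The last lemma of this section is a consequence of the standard orthogonality relations for trace functions.

\begin{lemma}\label{integer}
Let $\phi:\A^N\to\A^D$ be a morphism over $F$. For $g\in F_e^D$, let $\mu_e(g)$ be the proportion of points
$a\in F_e^N$ with $\phi(a)=g$. Then
\[\ex\Bigl(\sum_{g\in F_e^D}\bigl|\mu_e(g)-q^{-eD}\bigr|^2\Bigr)\in\Z\cup\{-\infty\}.\]
\end{lemma}

\begin{pf}
Put $t_e(g)=\mu_e(g)-q^{-eD}$. This is an integer combination of the trace functions of the mixed sheaves
$R^i\phi_!\overline{\Q}_\ell(N)$ and $\overline{\Q}_\ell(D)$. Partition $\A^D$ into finitely many smooth
irreducible $F$-subvarieties on which these sheaves are lisse. The exponent of a finite sum of non-negative
sequences is the largest of their exponents. So it suffices to sum over one part $U$, say of dimension~$d$.

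On $U$ we can write $t=\sum_im_it_i$, where the $m_i$ are nonzero integers and the $t_i$ are the trace
functions of pairwise non-isomorphic irreducible lisse sheaves $\cF_i$. If the sum is empty, the exponent is
$-\infty$. Otherwise each $\cF_i$ is pure by (D2). Let $\omega$ be the largest weight, and let $I$ index the
sheaves of weight $\omega$. For $j\in I$, the complex conjugate of $t_{j,e}$ is $q^{e\omega}$ times the trace
function of $\cF_j^\vee$. The trace formula and (D2) therefore give
\[q^{-e(d+\omega)}\sum_{g\in U(F_e)}|t_e(g)|^2
=\sum_{i,j\in I}m_im_j\operatorname{Tr}(\operatorname{Frob}^e\mid E_{ij})+O(q^{-e/2}),\]
where $E_{ij}=H^{2d}_c(U,\cF_i\otimes\cF_j^\vee)(d)$.

The space $E_{ij}$ is dual to $H^0(U,\cF_i^\vee\otimes\cF_j)$. The sheaf $\cF_i^\vee\otimes\cF_j$ is pure of
weight~0. It is also semisimple, being a tensor product of irreducible representations in characteristic~0.
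Thus Frobenius acts semisimply on $E_{ij}$, with eigenvalues of absolute value~1. The multiplicity of the
eigenvalue~1 is the dimension of the space of maps $\cF_i\to\cF_j$ over $F$, namely $\delta_{ij}$. It follows
that the right side above is bounded, and that its average over $1\leqslant e\leqslant e_0$ tends to
$\sum_{i\in I}m_i^2>0$ as $e_0\to\infty$. So the exponent is the integer $d+\omega$.\qed
\end{pf}

\section{A First Bound}\label{first}

This section recalls the method of \cite{EJ,ERZ}, in the form we need. Note that a nontrivial representation
of degree~1 has $P_XP_Y=0$, since $X$ and $Y$ generate $G$. In particular $\varepsilon(X,Y)=0$ when $G$ is
finite abelian.

\begin{lemma}[\cite{ERZ}]\label{square}
Let $G=\langle X,Y\rangle$ be finite, and let bars denote images modulo a central subgroup. In an irreducible
representation $\pi$ of degree $d$,
\[\|P_XP_Y\|^2\leqslant\frac1d+\varepsilon(\overline X,\overline Y).\]
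\end{lemma}

\begin{pf}
By Schur's Lemma the centre acts trivially on $\pi\otimes\overline\pi$, and the $G$-fixed vectors of this
representation form a line. If $v$ is a unit vector, the projection of $v\otimes\overline v$ to that line has
norm $d^{-1/2}$. Now take unit vectors $v$ and $w$ fixed by $X$ and $Y$ respectively, and split
$|\langle v,w\rangle|^2=\langle v\otimes\overline v,w\otimes\overline w\rangle$ according to the line and its
orthogonal complement.\qed
\end{pf}

\begin{lemma}\label{weak}
Under the hypotheses of Theorem~\ref{algebra}, $\varepsilon(X,Y)\leqslant2q^{-1/2^{c-1}}$.
\end{lemma}

\begin{pf}
We first show that an irreducible representation $\pi$ of degree $d>1$ has $d\geqslant q$. Let $(\gamma_i)$ be
the lower central series, and let $j$ be the largest index for which $\gamma_j$ does not act by scalars. Then
$\gamma_{j+1}$ acts by scalars and $\gamma_{j+2}$ acts trivially. Hence $\pi(z)=\psi(f(z))I$ for
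$z\in\gamma_{j+1}$, where $f$ is an $F$-linear functional vanishing on $\gamma_{j+2}$.

For $a\in\gamma_j$ and $b\in\fg$, the group commutator of $a$ and $b$ is congruent to $[a,b]$ modulo
$\gamma_{j+2}$. So by Schur's Lemma we can choose $a$ and $b$ with $f([a,b])\neq0$. For $s,t\in F$, conjugation
by $\pi(tb)$ multiplies $\pi(sa)$ by $\psi(stf([b,a]))$. Thus all $q$ characters of the subgroup $Fa$ occur in
$\pi$, and $d\geqslant q$.

Now use induction on $c$, starting from the abelian case, and apply Lemma~\ref{square} to the central
subgroup $\gamma_c$. This gives
\[\varepsilon(X,Y)^2\leqslant q^{-1}+2q^{-1/2^{c-2}}\leqslant3q^{-1/2^{c-2}},\]
and the result follows.\qed
\end{pf}

\section{The case of exponent $p$}\label{exp_p}

In this section we prove Theorem~\ref{algebra}. We may assume that $\theta=(c-1)/\sqrt{q}$ is less than~1.
Let $D=\dim\fg$. For each $e\geqslant1$, the Lie algebra $\fg_e=\fg\otimes_FF_e$ gives a group $G_e$ of order
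$q^{eD}$, with subgroups $X_e$ and $Y_e$. These generate $G_e$, because the Lie subring generated by two
$F_e$-subspaces is again an $F_e$-subspace. Write $\varepsilon_e=\varepsilon(X_e,Y_e)$.

For $n\geqslant1$, let
\[\phi_n:\fx\times\fy\times\fx\times\cdots\to\fg\qquad\hbox{($n+1$ factors)}\]
be the map which multiplies its arguments in the group. By the Baker--Campbell--Hausdorff formula, $\phi_n$ is
a polynomial map over $F$ of degree at most $c$, in at most $(n+1)D$ variables. Let $\mu_{n,e}$ be the
distribution of $\phi_n(a)$ for a uniformly random $F_e$-point $a$, and put
\[M(n,e)=q^{eD}\sum_{g\in G_e}\bigl|\mu_{n,e}(g)-q^{-eD}\bigr|^2.\]

We evaluate $M(n,e)$ in two ways. In a representation $\pi$ of $G_e$, the measure $\mu_{n,e}$ acts as the
alternating product $P_{X_e}P_{Y_e}P_{X_e}\cdots$ with $n+1$ factors. If $T=P_{X_e}P_{Y_e}$ has singular values
$s_i(\pi)$, this product is $TT^*T\cdots$ with $n$ factors, and so has singular values $s_i(\pi)^n$.
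Plancherel's formula for $G_e$ gives
\begin{equation}\label{nonabelian}
M(n,e)=\sum_{\pi\neq1}(\dim\pi)\sum_is_i(\pi)^{2n},
\end{equation}
where $\pi$ ranges over the nontrivial irreducible representations. Since $\sum_\pi(\dim\pi)^2=q^{eD}$, we obtain
\begin{equation}\label{sandwich}
\varepsilon_e^{2n}\leqslant M(n,e)\leqslant q^{eD}\varepsilon_e^{2n}.
\end{equation}
On the other hand, Plancherel's formula for the additive group of $\fg_e$ gives
\begin{equation}\label{abelian}
M(n,1)=\sum_{0\neq f\in\fg^*}|B_1(f\circ\phi_n)|^2,\qquad|B_e(f\circ\phi_n)|^2\leqslant M(n,e),
\end{equation}
the inequality holding for every nonzero $f\in\fg^*$ and every $e$.

\begin{lemma}\label{half}
$\ex(\varepsilon_e)\leqslant-\frac12$.
\end{lemma}

\begin{pf}
Put $\sigma=\ex(\varepsilon_e)$; we may assume that $\sigma$ is finite. Lemma~\ref{weak}, applied over each $F_e$,
shows that $\sigma<0$. Let $a(n)$ be the exponent of the sequence $(M(n,e))_{e\geqslant1}$. By~\eqref{sandwich},
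\[2n\sigma\leqslant a(n)\leqslant2n\sigma+D,\]
and by Lemma~\ref{integer}, $a(n)$ is an integer.

From \eqref{nonabelian} and the Cauchy--Schwarz inequality we have
\[M(n,e)^2\leqslant M(n-1,e)\,M(n+1,e)\quad\hbox{for $n\geqslant2$,}\]
whence $2a(n)\leqslant a(n-1)+a(n+1)$. So the differences $a(n+1)-a(n)$ form a non-decreasing sequence of
integers. Since $a(n)/n\to2\sigma$, these differences converge to $2\sigma$. Thus $2\sigma$ is a negative
integer.\qed
\end{pf}

Now let $0\neq f\in\fg^*$. By \eqref{sandwich}, \eqref{abelian} and Lemma~\ref{half},
\[\ex\bigl(B_e(f\circ\phi_n)\bigr)\leqslant{\textstyle\frac12}D+n\ex(\varepsilon_e)\leqslant-{\textstyle\frac12}(n-D).\]
Since $f\circ\phi_n$ has degree at most $c$, Lemma~\ref{descent} applies with $r=n-D$, and gives
\[|B_1(f\circ\phi_n)|\leqslant\bigl((n+1)D+1\bigr)\theta^{n-D}.\]
Summing over $f$, we find that
\[\varepsilon_1^{2n}\leqslant M(n,1)\leqslant q^D\bigl((n+1)D+1\bigr)^2\theta^{2(n-D)}.\]
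Take $2n$-th roots and let $n\to\infty$. The dependence on $D$ disappears, leaving $\varepsilon_1\leqslant\theta$.
This proves Theorem~\ref{algebra}.\qed

\section{The case of exponent greater than $p$}\label{exp_large}

Here exponential sums are not needed. We use the Schwartz--Zippel bound, by which a nonzero polynomial of
degree $m$ on an $\F_p$-space vanishes on at most a proportion $m/p$ of the points. Zeros of polynomials were
used in a similar way for particular groups in \cite{HS,OP}.

\begin{lemma}\label{large}
Let $G=\langle X,Y\rangle$ be a finite $p$-group of class at most $c$, where $2\leqslant c<p$, and suppose its
Lie ring satisfies $p\fg\neq0$. Then $\|P_XP_Y\|\leqslant(c-1)/\sqrt{p}$ in every faithful irreducible
representation $V$.
\end{lemma}

\begin{pf}
Let $j\geqslant1$ be the largest integer with $p^j\fg\neq0$, and put $\fa=p^j\fg$. This is an ideal with $p\fa=0$
and $[\fa,\fa]\subseteq p^{2j}\fg=0$. It is therefore an elementary abelian normal subgroup, and
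$V=\bigoplus_\chi V_\chi$ where $\chi$ ranges over the $\F_p$-linear functionals on $\fa$. We have $V_0=0$,
since $V$ is faithful and irreducible.

A {\em monomial\/} of length $i$ is an element $[z_1,[z_2,\ldots,[z_{i-1},z_i]\ldots]]$ with all
$z_k\in\fx\cup\fy$. Let $\fb_i$ be the span of the elements $p^ju$, for monomials $u$ of length at most $i$.
Thus $\fb_1=p^j\fx+p^j\fy$ and $\fb_c=\fa$. Let $\Omega$ be the set of nonzero functionals which vanish on $\fb_1$.

For $\chi\in\Omega$, let $h(\chi)\in\{1,\ldots,c-1\}$ be the largest $h$ with $\chi(\fb_h)=0$. There is then a
monomial $u$ of length $h(\chi)$ and an element $z\in\fx\cup\fy$ such that
\[\chi([z,p^ju])\neq0.\]
Say that $\chi$ has {\em type $X$\/} if this is possible with $z\in\fx$, and {\em type $Y$\/} otherwise. Set
$\alpha(\chi)=\sqrt{p}$ for type $X$, and $\alpha(\chi)=1/\sqrt{p}$ for type $Y$. We claim that for every
$X$-orbit $O$ of functionals,
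\begin{equation}\label{orbit}
\frac1{|O|}\sum_{\chi\in O\cap\Omega}\alpha(\chi)\leqslant\frac{c-1}{\sqrt{p}}\,.
\end{equation}

If $O$ has no member of type $X$, the left side is at most $1/\sqrt{p}$. Otherwise choose $\chi\in O$ of type $X$
with $h=h(\chi)$ least, and let $u$ be a corresponding monomial. The function
\[x\mapsto\chi(e^{\ad x}p^ju)\]
is a polynomial of degree at most $c-h$ on the $\F_p$-space $\fx/p\fx$. It is nonzero, since its linear part is
nonzero. When $x$ is uniform in $\fx$, the functional $\chi\circ e^{\ad x}$ is uniform in $O$. Hence at most a
proportion $(c-h)/p$ of the members of $O$ vanish on $\fb_h$. There are two cases.
\begin{itemize}
\item If $h=1$, these members include all of $O\cap\Omega$. The left side of \eqref{orbit} is then at most
$\sqrt{p}\,(c-1)/p$.
\item If $h\geqslant2$, they include every member of type $X$, by the choice of $h$. The left side of
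\eqref{orbit} is then at most $\sqrt{p}\,(c-2)/p+1/\sqrt{p}$.
\end{itemize}
This proves \eqref{orbit}. A functional of type $Y$ admits a choice of $z$ in $\fy$, so the same argument proves
\eqref{orbit} for $Y$-orbits, with $\alpha^{-1}$ in place of $\alpha$.

Let $v\in V^X$ and $w\in V^Y$ be unit vectors, with components $v_\chi$ and $w_\chi$. If $v_\chi\neq0$ then
$\chi(p^j\fx)=0$, and if $w_\chi\neq0$ then $\chi(p^j\fy)=0$. So
\[|\langle v,w\rangle|\leqslant\sum_{\chi\in\Omega}\|v_\chi\|\,\|w_\chi\|
\leqslant\Bigl(\sum_{\chi\in\Omega}\alpha(\chi)\|v_\chi\|^2\Bigr)^{1/2}
\Bigl(\sum_{\chi\in\Omega}\alpha(\chi)^{-1}\|w_\chi\|^2\Bigr)^{1/2}.\]
Now $\|v_\chi\|$ is constant on $X$-orbits and $\|w_\chi\|$ is constant on $Y$-orbits. By \eqref{orbit}, each of
the last two sums is at most $(c-1)/\sqrt{p}$.\qed
\end{pf}

\begin{corollary}\label{finite}
Theorem~\ref{main} holds when $G$ is finite.
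\end{corollary}

\begin{pf}
The groups $G$, $X$ and $Y$ are the direct products of their Sylow subgroups, and by hypothesis only primes at
least $p$ occur. An irreducible representation $\pi$ of $G$ is a tensor product of irreducible representations
of the Sylow subgroups, and $\|P_XP_Y\|$ is the product of the corresponding norms. If $\pi$ is nontrivial, so
is one of the factors. We may therefore assume, after increasing $p$ if necessary, that $G$ is a $p$-group.
Passing to a quotient, we may also assume that $\pi$ is faithful.

The case $c=1$ is clear. The case $c=2$ follows from Lemma~\ref{square}, since a degree $d>1$ is at least $p$.
For $c\geqslant3$ there is nothing to prove unless $p>(c-1)^2$, and then $p>c$. Now use Theorem~\ref{algebra}
with $q=p$ if $p\fg=0$, and Lemma~\ref{large} otherwise.\qed
\end{pf}

\section{The case $G$ infinite}\label{infinite}

\begin{lemma}\label{orthogonal}
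Let $G=\langle X,Y\rangle$ be a countable nilpotent group with only countably many subgroups of finite index.
If no nonzero vector of the representation $V$ has a finite orbit, then $V^X$ and $V^Y$ are orthogonal.
\end{lemma}

\begin{pf}
We use induction on the class; for the trivial group, $V=0$. Suppose $v\in V^X$ and $w\in V^Y$ are not
orthogonal. We may assume that $V$ is separable, and write it as a direct integral of irreducible
representations $\pi_z$. For a set of $z$ of positive measure, the components $v_z$ and $w_z$ are fixed by $X$
and $Y$ respectively and are not orthogonal. We show that $\pi_z(G)$ is finite for each such $z$.

The centre of $G$ acts trivially on $\pi_z\otimes\overline\pi_z$, in which $v_z\otimes\overline v_z$ and
$w_z\otimes\overline w_z$ are not orthogonal. By induction, this representation has a nonzero vector with a
finite orbit. That is, some nonzero Hilbert--Schmidt operator $T$ commutes with $\pi_z(L)$, where $L$ has finite
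index in $G$. An eigenspace of $T^*T$ for a nonzero eigenvalue is finite-dimensional and $L$-invariant, and its
finitely many translates span $\pi_z$. So $\pi_z$ has finite degree.

The closure of $\pi_z(G)$ is now a compact nilpotent Lie group. Its identity component is central, and so
consists of scalars. Thus the scalars have finite index in $\pi_z(G)$. The only scalar in $\pi_z(X)$ is the
identity, because $v_z\neq0$; so $\pi_z(X)$ is finite. Likewise $\pi_z(Y)$ is finite. A nilpotent group generated
by two finite subgroups is finite, and therefore $\pi_z(G)$ is finite.

There are only countably many possible kernels. One of them must act trivially on $\pi_z$ for a set of $z$ of
positive measure, and it then fixes a nonzero vector of $V$. This is a contradiction.\qed
\end{pf}

We can now complete the proof of Theorem~\ref{main}. Put $m=(p-1)!$. By hypothesis the abelianization of $X$ is
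$m$-divisible. So are all the lower central factors of $X$, these being images of its tensor powers. By
induction on the class, every element of $X$ has an $m$-th root in $X$. Hence every element of $X$ lies in the
image of a homomorphism $\Z[1/m]\to X$. The same is true of $Y$.

Let $X_0\leqslant X$ and $Y_0\leqslant Y$ each be generated by finitely many such images, and let
$G_0=\langle X_0,Y_0\rangle$. A homomorphism from $\Z[1/m]$ to a finite group is determined by the image of~1, and
its image has order prime to $m$. It follows that $G_0$ satisfies the hypotheses of Lemma~\ref{orthogonal}, and
that all its finite quotients have order prime to $m$.

Let $V$ be a representation of $G$ with $V^G=0$, and let $v\in V^X$ and $w\in V^Y$ be unit vectors. As a
representation of $G_0$, we have $V=V^{G_0}\oplus V_1\oplus V_2$. Here $V_1$ is an orthogonal sum of nontrivial
irreducible representations with finite image, and $V_2$ has no nonzero vector with a finite orbit. Applying
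Corollary~\ref{finite} to $V_1$ and Lemma~\ref{orthogonal} to $V_2$, we get
\[|\langle v,w\rangle|\leqslant\|P_{G_0}v\|+\frac{c-1}{\sqrt{p}}\,.\]
The groups $G_0$ form a directed family with union $G$, so $P_{G_0}v\to P_Gv=0$. Theorem~\ref{main} follows.\qed

\section{Sharpness over Prime Fields}\label{exact}

Let $2\leqslant c<p$, let $\psi(x)=e^{2\pi ix/p}$, and let $f\in\F_p[x]$ have degree $c$. On the space of functions
$\F_p\to\C$, let $X$ be the group of translations and let $U$ be multiplication by $\psi(f(x))$. Put $Y=UXU^{-1}$.

Every element of $\langle X,Y\rangle$ is a translation followed by multiplication by $\psi(g(x))$, for some
polynomial $g$ of degree less than $c$. Taking a commutator with a translation lowers the degree of $g$. So
$\langle X,Y\rangle$ is a $p$-group of class at most $c$. The fixed spaces of $X$ and $Y$ are the distinct lines
spanned by $1$ and by $\psi(f(x))$. Therefore
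\begin{equation}\label{weil}
\varepsilon(X,Y)\geqslant\frac1p\Bigl|\sum_{x\in\F_p}\psi(f(x))\Bigr|.
\end{equation}
Thus Theorem~\ref{main} contains Weil's bound over $\F_p$.

To prove Theorem~\ref{sharp} we take $f(x)=ax^c$. For a prime $\fp\nmid c$ of $\Q(e^{2\pi i/c})$, let $\chi$ be the
$c$-th power residue symbol modulo $\fp$. For $1\leqslant j<c$, consider the normalized Gauss sums
\[g_j(\fp)=-(N\fp)^{-1/2}\sum_{x\bmod\fp}\chi^j(x)\psi(\tr x),\]
where $\tr$ is the absolute trace. Weil~\cite{W} proved that if $j_1+\cdots+j_k\equiv0\bmod c$, then
$g_{j_1}\cdots g_{j_k}$ is a unitary Hecke character. By Hecke's equidistribution theorem \cite[Ch.XV]{L}, any
finitely many unitary Hecke characters are simultaneously as close to~1 as we please at infinitely many primes
of degree one.

Apply this to the characters $g_1^{c-j}g_j$ for $1\leqslant j<c$. At the resulting primes, $g_1$ is close to a $c$-th
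root of unity $\zeta$, and each $g_j$ is close to $\zeta^j$. Choose $a\in\F_p$ with $\chi(a)=\zeta$. Then
\[\frac1{\sqrt{p}}\sum_{x\in\F_p}\psi(ax^c)=-\sum_{j=1}^{c-1}\zeta^{-j}g_j(\fp)\]
is as close to $-(c-1)$ as we please. Together with \eqref{weil}, this proves Theorem~\ref{sharp}.\qed

\section{Property (T) and the Complexes of Type $G_2$}\label{applications}

\begin{corollary}\label{T}
Let $\Lambda$ be generated by finite subgroups $X_1,\ldots,X_n$ whose orders have no prime factor less than $p$.
Suppose each $\langle X_i,X_j\rangle$ is nilpotent of class at most $c$. If $p>(n-1)^2(c-1)^2$, then $\Lambda$ has
property~(T).
\end{corollary}

\begin{pf}
By \cite[Thm.1.2]{K}, it suffices that the symmetric matrix with diagonal entries~1 and off-diagonal entries
$-\varepsilon(X_i,X_j)$ be positive definite. By Theorem~\ref{main}, this matrix is strictly diagonally
dominant.\qed
\end{pf}

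We turn to the construction of~\cite{OP}; see \cite{St} for the facts we use about Chevalley groups. Let $p>3$, and
let $E=\F_p(t)$ be a finite field generated by an element $t$. Let $\alpha$ and $\beta$ be the short and long simple
roots of $G_2$, and put $\mathcal S=\{\alpha,\beta,-\alpha-\beta\}$. For $\gamma\in\mathcal S$, define subgroups of
$G_2(E)$ by
\[X_\gamma=\{x_\gamma(a+bt):a,b\in\F_p\},\qquad
H_\gamma=\langle X_\delta:\delta\in\mathcal S,\ \delta\neq\gamma\rangle.\]
The complex $\mathcal K(E)$ has as vertices the cosets $gH_\gamma$, and as triangles the sets
$\{gH_\gamma:\gamma\in\mathcal S\}$, for $g\in G_2(E)$. We fix $p$ and let $E$ grow.

A connected 2-dimensional complex is a {\em $\lambda$-spectral high-dimensional expander\/} if the random walks on
its vertex links and on its 1-skeleton have second eigenvalue at most $\lambda$. In the 1-skeleton, each edge is
weighted by the number of triangles containing it.

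\begin{lemma}\label{structure}
Each $H_\gamma$ is a $p$-group of class at most~$5$ and order at most $p^{22}$, and these three groups generate
$G_2(E)$.
\end{lemma}

\begin{pf}
Let $\delta,\delta'$ be distinct members of $\mathcal S$. Consider the roots $i\delta+j\delta'$ with integers
$i,j\geqslant0$. For the two bases $\{\alpha,\beta\}$ and $\{\beta,-\alpha-\beta\}$, the values of $i+j$ are
$1,1,2,3,4,5$. For the remaining pair they are $1,1,2$. By the commutator formula, the products
$\prod x_{i\delta+j\delta'}(s_{ij}(t))$, with $s_{ij}$ a polynomial over $\F_p$ of degree at most $i+j$, form a group.
It has class at most~5 and order at most $p^{2+2+3+4+5+6}$, which proves the first assertion.

Let $H$ be the group generated by the $X_\gamma$. Since $p>3$, it contains $x_\rho(\F_p)$ for every root $\rho$ which
is positive for either of the two bases. These roots include $\pm\alpha$, $\beta$ and $-3\alpha-\beta$. So $H$ contains
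a lift of the reflection in $\alpha$, hence also $x_{-\beta}(\F_p)$, and hence lifts of the whole Weyl group.

The additive group $\{s\in E:x_\rho(s)\in H\}$ therefore depends only on the length of $\rho$. For long roots it contains
$1$ and $t$. It is also closed under multiplication, because the long roots form a system of type $A_2$. So it equals
$E$. In particular $H$ contains the torus elements $h_\beta(s)$ for $s\neq0$, and these conjugate $x_\alpha(1)$ to
$x_\alpha(s^{-1})$. Thus $H$ contains every root subgroup.\qed
\end{pf}

By Lemma~\ref{structure}, the complexes $\mathcal K(E)$ are connected and of unbounded size, and each vertex lies in
at most $p^{22}$ triangles. Write $\mathcal S=\{\gamma,\delta,\delta'\}$. The link of a vertex $gH_\gamma$ is the coset
graph of the subgroups $H_\gamma\cap H_\delta$ and $H_\gamma\cap H_{\delta'}$ in $H_\gamma$. These contain $X_{\delta'}$
and $X_\delta$ respectively, and so they generate $H_\gamma$. Since Theorem~\ref{main} applies to arbitrary subgroups,
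we do not need to identify them further. With Lemma~\ref{graph}, it shows that every link has second eigenvalue at
most $\lambda_0=4/\sqrt{p}$.

By Oppenheim's descent theorem~\cite{O}, if all vertex links of a connected 2-dimensional complex have second
eigenvalue at most $\lambda_0<1$, then its 1-skeleton has second eigenvalue at most $\lambda_0/(1-\lambda_0)$. Here this
is $4/(\sqrt{p}-4)$, which is less than~1 for $p\geqslant67$. This proves Theorem~\ref{G2}.\qed

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem{CCKW} P.-E.~Caprace, M.~Conder, M.~Kaluba and S.~Witzel, Hyperbolic generalized triangle groups,
property (T) and finite simple quotients, arXiv:2011.09276.

\bibitem{CK} P.-E.~Caprace and M.~Kassabov, Tame automorphism groups of polynomial rings with property (T) and
infinitely many alternating group quotients, arXiv:2210.00730.

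\bibitem{CLL} S.M.~Cioab\u{a}, F.~Lazebnik and W.~Li, On the spectrum of Wenger graphs, J.~Combin.\ Theory Ser.~B 107
(2014) 132--139.

\bibitem{D1} P.~Deligne, La conjecture de Weil I, Publ.\ Math.\ IH\'ES 43 (1974) 273--307.

\bibitem{D2} P.~Deligne, La conjecture de Weil II, Publ.\ Math.\ IH\'ES 52 (1980) 137--252.

\bibitem{DJ} J.~Dymara and T.~Januszkiewicz, Cohomology of buildings and their automorphism groups, Invent.\ Math.\ 150
(2002) 579--627.

\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain, Property (T) for noncommutative universal lattices, Invent.\ Math.\ 179
(2010) 303--347.

\bibitem{ERZ} M.~Ershov, A.~Rall and Z.~Zhang, Property (T) for Kac--Moody groups over rings, arXiv:1708.01968.

\bibitem{GV} L.~Grave de Peralta and I.~Valentiner-Branth, High-dimensional expanders from Kac--Moody--Steinberg groups,
preprint (2024).

\bibitem{HS} P.~Harsha and R.~Saptharishi, A note on the elementary construction of high-dimensional expanders of Kaufman
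and Oppenheim, preprint (2019).

\bibitem{K} M.~Kassabov, Subspace arrangements and property T, Groups Geom.\ Dyn.\ 5 (2011) 445--477.

\bibitem{Ka} N.M.~Katz, Affine cohomological transforms, perversity, and monodromy, J.~Amer.\ Math.\ Soc.\ 6 (1993)
149--222.

\bibitem{KO} T.~Kaufman and I.~Oppenheim, Construction of new local spectral high dimensional expanders, Proc.\ 50th
ACM Symposium on Theory of Computing (2018) 773--786.

\bibitem{Kh} E.I.~Khukhro, $p$-Automorphisms of Finite $p$-Groups, Cambridge University Press, 1998.

\bibitem{L} S.~Lang, Algebraic Number Theory, 2nd ed., Springer, 1994.

\bibitem{MSW} G.E.~Moorhouse, S.~Sun and J.~Williford, The eigenvalues of the graphs $D(4,q)$, J.~Combin.\ Theory Ser.~B
125 (2017) 1--20.

\bibitem{OP} R.~O'Donnell and K.~Pratt, High-dimensional expanders from Chevalley groups, Proc.\ 37th Computational
Complexity Conference (2022).

\bibitem{O} I.~Oppenheim, Local spectral expansion approach to high dimensional expanders part I: descent of spectral gaps,
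Discrete Comput.\ Geom.\ 59 (2018) 293--330.

\bibitem{St} R.~Steinberg, Lectures on Chevalley Groups, American Mathematical Society, 2016.

\bibitem{WZ} D.~Wan and D.~Zhang, Betti number bounds for varieties and exponential sums, preprint (2025).

\bibitem{W} A.~Weil, Jacobi sums as ``Gr\"ossencharaktere'', Trans.\ Amer.\ Math.\ Soc.\ 73 (1952) 487--495.

\bibitem{BT} A proof of Ustimenko's eigenvalue conjecture for the graphs $D(k,q)$ via Bruhat--Tits quotients,
arXiv:2612.41063.

\end{thebibliography}

\end{document}
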